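# Asymptotics of high order noise corrections to the escape rate for non-Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a family of unimodal repellers, including the quartic map of Søndergaard, Palla, Vattay and Voros, with symmetric additive noise whose tail is $\exp(-t^p/p)$. For every $p>0$ we derive the late terms of the weak noise expansion of the escape rate. For the first trace of the evolution operator, the noise distribution is known to enter the $k$-th term only through its $k$-th moment. We prove that the same is asymptotically true for the escape rate if and only if $p<1$. At $p=1$ an explicit infinite product appears. For $p>1$ the exponential growth rate itself changes, and is fixed by an $\ell^p$ variational problem. For densities proportional to $\exp(-|t|^p/p)$ with $p>1$ there is a further factor $\exp(\mathrm{const}\cdot\log^2k)$, which disappears only in the Gaussian case.

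## I. Introduction

No physical system is free of noise, and the noise is seldom exactly Gaussian. For a chaotic repeller its effect can be measured by the escape rate, which is minus the logarithm of the leading eigenvalue of an evolution operator $\mathcal L$. The first terms of the expansion in the noise strength were obtained from Feynman diagrams [1], smooth conjugations [2] and a local matrix representation [3]. They suggested a divergent series.

Søndergaard, Palla, Vattay and Voros [4] found the late terms of $\operatorname{tr}\mathcal L$ for a quartic map. They observed that the noise distribution enters the $k$-th term only through its $k$-th moment. For Gaussian noise their saddle point calculation was extended to $\operatorname{tr}\mathcal L^n$ at fixed $n$ [5]. This does not determine the late terms of the escape rate, since longer orbits become important as the order grows.

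Dettmann [6] computed the Gaussian corrections to the eigenvalue up to order 64 and found them positive. He fitted them to a factorial times a geometric factor, a power and a log-periodic function, and identified the geometric factor with the most probable path from the critical point back to the repeller. Dettmann and Howard [7] made such fits for a family of unimodal maps. I know of no earlier determination of the late terms for non-Gaussian noise.

This article passes from the first trace to the escape rate, treats all tail exponents $0<p<\infty$, and decides when the independence found in [4] survives. The main step writes the $k$-th correction as a positive integral, up to an exponentially small relative error.

Three ideas come from earlier work. The return path is Dettmann's. Obtaining late terms from the discontinuity across a cut goes back to Bender and Wu [8]. The regimes $p<1$, $p=1$, $p>1$ parallel those found by Rootzén [9] for linear moving averages.

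## II. The stochastic evolution operator

Trajectories are generated by
$$y_{j+1}=f(y_j)+\sigma\xi_j,\qquad f(y)=c-(c+1)|y|^r,\qquad c>1,\ r>1. \tag{1}$$
The quartic map of [4] is the case $c=3/2$, $r=4$, after the substitution $y=2x-1$, which doubles $\sigma$. The kicks $\xi_j$ are independent copies of a symmetric variable $\xi$, with moments $m_k$ and
$$-\log P(|\xi|>t)\sim t^p/p\qquad(t\to\infty). \tag{2}$$
Any other constant in (2) can be absorbed in $\sigma$. Laplace noise has $p=1$ and Gaussian noise has $p=2$.

Throughout, $k\to\infty$ through even integers, $[\sigma^k]$ denotes a Taylor coefficient, and $\asymp$ means that a ratio lies between positive constants. The constant $C$ may change from line to line but does not depend on $k$.

The inverse branches of $f$ are $\pm\psi$, where $\psi(y)=((c-y)/(c+1))^{1/r}$ is holomorphic off $[c,\infty)$. Put
$$g(y)=\psi(-y),\quad \Lambda=r(c+1)>2,\quad \beta=1-1/r,\quad d=c-1,\quad d_\infty=c-g(c)>0.$$
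The function $g$ is increasing and concave, with $g(1)=1$ and $g'(1)=1/\Lambda$. Moreover
$$|\psi(y)|\le g(|y|). \tag{3}$$

Fix $R\in(g(c),c)$, and let $H$ be the space of bounded holomorphic functions on $|y|<R$. The noiseless operator is $\mathcal L_0\phi=-\psi'\cdot(\phi\circ\psi+\phi\circ(-\psi))$. By (3) the branches map the disc into a smaller one, so the Ruelle–Perron–Frobenius theorem [10] gives the following:

- $\mathcal L_0$ is compact on $H$, and has a simple eigenvalue $\nu_0>0$ exceeding all others in modulus.
- The eigenfunction $\rho$ is positive on $[-1,1]$.
- The left eigenvector is a probability measure $\mu$ whose support is the repeller $\Omega\subset[-1,1]$.

We normalize $\mu(\rho)=1$ and set $L=\mathcal L_0/\nu_0$. Thus
$$L\phi(y)=w(y)\,[\phi(\psi(y))+\phi(-\psi(y))],\qquad w(y)=w_0(c-y)^{-\beta},\qquad w_0^{-1}=\nu_0r(c+1)^{1/r}.$$

As in [3,4], the noisy operator is the formal series $\sum_j m_j\sigma^j\partial^j\mathcal L_0/j!$, whose coefficients are bounded on $H$. It has a unique formal eigenvalue $\nu(\sigma)$ with $\nu(0)=\nu_0$. The corrections $e_k$ to the escape rate are defined by
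$$-\log\nu(\sigma)=-\log\nu_0-\sum_{k\ge2}e_k\sigma^k .$$

Two quantities that depend only on the map (and, for the second, on $p$) govern the late terms. The first is the sequence
$$u_k=2w_0\rho(0)\,\frac{\Gamma(k+\beta)}{\Gamma(\beta)\,k!}\int\frac{d\mu(z)}{(c-z)^{k+\beta}}\ \asymp\ k^{-1/r-D}d^{-k},\qquad D=\frac{\log(\nu_0\Lambda)}{\log\Lambda}. \tag{4}$$
The estimate holds because the cylinder of depth $j$ containing the point $1$ has length $\asymp\Lambda^{-j}$ and measure $\asymp(\nu_0\Lambda)^{-j}$.

The second measures the distance from the critical value $c$ to the repeller. For a bounded sequence $a=(a_0,a_1,\dots)$ with $a_i\ge0$, let $Y_i(a)\geq 1$ be the bounded solution of $Y_i=a_i+g(Y_{i+1})$, and write $Y=Y_0$. The function $Y$ is increasing and concave, with $Y(0)=1$ and
$$|Y(a)-Y(a')|\le\sum_i\Lambda^{-i}|a_i-a_i'|. \tag{5}$$
If $Y(a)=c$, kicks of sizes $a_0,a_1,\dots$ keep the orbit of the critical value bounded. We define
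$$d_p=\inf\{\|a\|_p:\ Y(a)\ge c\}.$$

**Lemma 1.** *There is a unique minimizer $a^*$, and every minimizing sequence converges to it uniformly. It satisfies $Y(a^*)=c$ and $\sup_{i\ge1}Y_i(a^*)<c$. For $p\le1$, $a^*=(d,0,0,\dots)$. For $p>1$,*
$$(a_i^*)^{p-1}=(a_0^*)^{p-1}\omega_i,\qquad \omega_i:=\partial Y/\partial a_i\,(a^*)\asymp\Lambda^{-i}, \tag{6}$$
*and $d_p$ is strictly decreasing in $p$, with $d\,(1-\Lambda^{-p/(p-1)})^{1-1/p}\le d_p<d$.*

*Proof.* By (5) and Fatou's lemma, any coordinatewise limit of a minimizing sequence is a minimizer. The norms converge, so the convergence holds in $\ell^p$.

For $p\le1$, (5) gives $Y(a)\le1+\|a\|_p$, with equality only if $a_i=0$ for all $i\ge1$. For $p>1$ the constraint set is convex and the norm is strictly convex. This gives uniqueness in both cases. If $Y_i(a^*)\ge c$ for some $i\ge1$, the shifted sequence would be a second minimizer. Also $Y_i(a^*)\to1$, so the supremum is below $c$.

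For $p>1$, eliminate $a_0=c-g(Y_1)$. The derivative of $\|a\|_p^p$ with respect to $a_i$ is then $p(a_i^{p-1}-a_0^{p-1}\omega_i)$, which is negative at $a_i=0$. Hence all $a_i^*$ are positive and the derivative vanishes.

Since $\omega_i=\prod_{l=1}^ig'(Y_l)\le\Lambda^{-i}$, both $a_i^*$ and $Y_i-1$ decay geometrically, and so $\omega_i\asymp\Lambda^{-i}$. As $a^*$ has several nonzero entries, $d_p<d$ and $d_p$ is strictly decreasing. The lower bound follows from (5) and Hölder's inequality. ∎

**Theorem.** *Assume (1) and (2). Then $e_k>0$ for all large even $k$, and the following hold.*

*(a) If $p<1$, then $e_k\sim m_ku_k$.*

*(b) If $p=1$, then $e_k\sim m_ku_k\prod_{i\ge1}E\exp(\Lambda^{-i}\xi)$, and the product exceeds $1$.*

*(c) If $p>1$, then $(e_k/m_k)^{1/k}\to1/d_p>1/d$.*

*(d) If $p>1$ and $\xi$ has density proportional to $\exp(-|t|^p/p)$, then*
$$\log\frac{e_k}{m_k}=-k\log d_p+\frac{(p-1)(2-p)}{4p^2\log\Lambda}\,\log^2k+O(\log k).$$

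## III. Dispersion method for the escape rate

We rescale the kicks to $X=k^{-1/p}\xi$. Let $T_a\phi(y)=\phi(y+a)$, and let $\lambda(\sigma)$ be the formal eigenvalue of $L_\sigma=E\,T_{\sigma X}L$. The quantity to be found is
$$E_k:=k^{-k/p}e_k=[\sigma^k]\log\lambda .$$

Assumption (2) and Laplace's principle give three facts:

- $E\exp(b|\xi|^p)<\infty$ for $b<1/p$.
- $P(u<X<u+\delta)=\exp(-ku^p/p+o(k))$ for $u\ge0$, $\delta>0$.
- $(EX^k)^{1/k}\to e^{-1/p}$, and the weight $X^k$ concentrates at $|X|=1$.

Put
$$x^*=a^*/d_p,\qquad A=e^{-1/p}/d_p,\qquad S=2/A,\qquad I(x)=\|x\|_p^p/p .$$
We call a quantity *negligible* if it is $O(A_1^k)$ for some $A_1<A$. We shall fix, in this order, a small $\eta>0$, a much smaller $\epsilon>0$, and a large integer $K$. We set $n=Kk$.

### A. The dominant kicks

Finite sequences $x=(x_0,\dots,x_m)$ are padded with zeros, and $|x|=(|x_i|)$. Let $\Phi(x)$ be the least $u\ge1/S$ such that $Y_i(|x|/u)\le c$ for all $i$. Then $\Phi(x)\le\max(1/S,\|x\|_p/d_p)$, and therefore $\Phi e^{-I}\le A$.

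If $a=|x|/\Phi(x)$ and $t<1$, then $Y_i(ta)\le tY_i(a)+(1-t)g(Y_{i+1}(a))$. Consequently
$$Y_i(|\sigma x|)\le c-(1-t)d_\infty\qquad\text{for all } i,\text{ if }|\sigma|\le t/\Phi(x). \tag{7}$$

Let $\mathcal G$ be the set of $x$ such that $\big||x_i|-x_i^*\big|\le\epsilon$ whenever $x_i^*>\epsilon/2$, and $|x_i|\le\epsilon$ otherwise. Write $U(x)=\exp\big(C\sum_i\min(1,|x_i|)\big)$, with any fixed $C$.

**Lemma 2.** *Let $\mathbf X=(X_0,\dots,X_m)$ be independent copies of $X$. Uniformly in $m\le n$,*
$$E[\Phi^kU]\le(A+o(1))^k,\qquad E[U;\,|X_0|>\epsilon]\le e^{-k\epsilon^p/p+o(k)} .$$
*For $m=n$, the quantity $E[\Phi^kU;\,|X_0|>\epsilon,\ \mathbf X\notin\mathcal G]$ is negligible.*

*Proof.* Suppose $\Phi e^{-I}\to A$ along a sequence of $x$ with $|x_0|>\epsilon$. Then $\|x\|_p\to1$ and $\Phi\to1/d_p$. Some $Y_i(|x|/\Phi)$ equals $c$, so the entries from $i$ onwards have norm at least $d_p\Phi\to1$. This forces $i=0$, and Lemma 1 gives $|x|\to x^*$ uniformly. Hence $\Phi e^{-I}$ has a supremum below $A$ on the set where $|x_0|>\epsilon$ and $\||x|-x^*\|_\infty\ge\epsilon/4$.

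Let $x'$ be $x$ with all entries of modulus at most $\epsilon_1$ replaced by zero, where $\epsilon_1<\epsilon/4$. By (5) and (7), $\Phi(x)\le\Phi(x')/t$ once $2S\epsilon_1\le(1-t)d_\infty$. We have $\Phi(x')\le A'e^{I(x')}$ with $A'=A$ in general, and with some $A'<A$ on the last event of the lemma. Also $\Phi\le C_1e^{I/2}$. Interpolating between these bounds gives
$$\Phi(x)^k\le\big(t^{-1}A'^{\,1-\delta}C_1^\delta\big)^k\exp\big((1-\delta/2)\,kI(x')\big).$$

The expectation of $U\exp((1-\delta/2)kI(\mathbf X'))$ is a product of $O(k)$ equal factors. Each factor tends to $1$ by dominated convergence, so the product is $e^{o(k)}$. Taking $t$ near $1$ and $\delta$ near $0$ proves the first and last statements. The second follows from the same factorization. ∎

### B. Reduction to one chain

For small $\epsilon$, the truncated operator $\tilde L_\sigma=E[T_{\sigma X};|X|\le\epsilon]\,L$ is a holomorphic family on $H$ for $|\sigma|\le S$. By symmetry of the noise, $\|\tilde L_\sigma-L\|=O(k^{-2/p})$.

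Perturbation theory [11] gives a uniform spectral gap, a holomorphic eigenvalue $\tilde\lambda=1+O(k^{-2/p})$, and an eigenfunction $\tilde\rho=\rho+O(k^{-2/p})$ with $\mu(\tilde\rho)=1$. Both are even in $\sigma$, and $\tilde\lambda^{\pm n}=e^{o(k)}$.

Define the formal series
$$Z_m=\tilde\lambda^{-m}\mu(L_\sigma^m\tilde\rho),\qquad B_m=Z_{m+1}-Z_m=\tilde\lambda^{-m-1}\mu\big(L_\sigma^m(L_\sigma-\tilde L_\sigma)\tilde\rho\big),$$
so that $Z_m=1+B_0+\dots+B_{m-1}$.

To write $B_m$ as a path sum, take $z\in\Omega$, $z_i=f^i(z)$ and $s_i=\operatorname{sgn}z_i$. Put
$$y_m=z_m+\sigma x_m,\qquad y_i=s_i\psi(y_{i+1})+\sigma x_i,\qquad W=\prod_{i=1}^m\frac{w(y_i)}{w(z_i)} .$$
Using $\mu\circ L=\mu$, we obtain, coefficient by coefficient,
$$B_m=E\Big[\int\Theta_m\,d\mu(z);\ |X_0|>\epsilon\Big],\qquad \Theta_m=\tilde\lambda^{-m-1}\,W\,(L\tilde\rho)(y_0). \tag{8}$$

By (3), $|y_i|\le Y_i(|\sigma x|)$ as long as these bounds stay below $c$. By the Schwarz–Pick lemma, $\pm\psi$ contract the hyperbolic metric of $|y|<c$ by the factor $\kappa=g(c)/c<1$. On a smaller disc this metric is comparable to the Euclidean one. So if $y_1,\dots,y_m$ lie in a fixed smaller disc and $|\sigma|\le S$, then for $i\geq 1$
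$$|y_i-z_i|\le C\sum_{j\ge i}\kappa^{j-i}|\sigma x_j|,\qquad\text{and hence}\qquad U(x)^{-1}\le|W|\le U(x). \tag{9}$$
Here we used $|\sigma x_j|\le C\min(1,|x_j|)$. Together with (7), this shows that for $m\le n$ the function $\Theta_m$ is holomorphic on $|\sigma|\le t/\Phi(x)$, with
$$|\Theta_m|\le e^{o(k)}U(x). \tag{10}$$

**Lemma 3.** *We have $|E_k|\le(A+o(1))^k$. Up to a negligible error,*
$$E_k=E\Big[\int[\sigma^k]\Theta_n\,d\mu;\ \mathbf X\in\mathcal G\Big].$$

*Proof.* Truncating $L_\sigma$ at order $\sigma^k$ does not change the coefficients in question. For $j\le k$ we have $E|X|^j\le(EX^k)^{j/k}\le C^j$, and $\|\partial^jL/j!\|\le C^{j+1}$. The truncated operator is therefore uniformly close to $L$ on a small disc $|\sigma|\le\sigma_0$ that does not depend on $k$. Its spectral gap and Cauchy's estimate give, for some $\vartheta<1$,
$$E_k=[\sigma^k]\big(\log\tilde\lambda+\log Z_{n+1}-\log Z_n\big)+O(\sigma_0^{-k}\vartheta^n).$$
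The error is negligible for large $K$. So is $[\sigma^k]\log\tilde\lambda=O(S^{-k})$.

Expanding the logarithms gives $B_n$ plus, for each $q\ge2$, at most $(n+1)^q$ products of $q$ factors $B_m$, with coefficients of modulus $1/q$. Represent each factor by (8), with independent kicks. Apply Cauchy's estimate on the circle of radius $t/\max_j\Phi_j$, where $\Phi_j$ belongs to the $j$-th factor. Using (10), $\max_j\Phi_j^k\le\sum_j\Phi_j^k$ and Lemma 2, the $k$-th coefficient of a product is at most
$$q\,t^{-k}(A+o(1))^k\big(e^{-k\epsilon^p/p+o(k)}\big)^{q-1}.$$
For $t$ close to $1$, the sum of all these terms is negligible.

The same Cauchy estimate bounds $[\sigma^k]B_n$ by $t^{-k}(A+o(1))^k$ for every $t<1$. By Lemma 2 it also shows that the event $\mathbf X\notin\mathcal G$ contributes negligibly. Finally, $|x_0|>\epsilon$ holds automatically on $\mathcal G$. ∎

### C. The cut

Put $\sigma_1=(1+\eta)d_p$. The symmetry $(x,\sigma)\to(-x,-\sigma)$ lets us assume $x_0>0$, at the price of a factor $2$.

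**Lemma 4.** *Let $\eta$ and $\epsilon$ be small, $x\in\mathcal G$, $x_0>0$ and $z\in\Omega$. On the disc $|\sigma|\le\sigma_1$ the following hold, uniformly in $x$, $z$ and $n$.*

1. *The points $y_1,\dots,y_n$ stay in a fixed compact part of $|y|<c$, and $|y_0|\le c+C(\eta+\epsilon)$.*
2. *The set where $y_0(\sigma)\in[c,\infty)$ is empty, or is a real interval $[s,\sigma_1]$ with $s>0$ on which $y_0'>0$.*
3. *$\oint_{|\sigma|=\sigma_1}|c-y_0|^{-\beta}|d\sigma|\le C$.*

*Proof.* Statement 1 follows from (5) and Lemma 1. They also show that $y_0$ is holomorphic and bounded on a fixed disc of radius larger than $d_p$.

Suppose that 2 or 3 fails along a sequence with $\eta,\epsilon\to0$. By Montel's theorem we may assume $y_0\to y$ locally uniformly on that disc. For $|\sigma|\le d_p$ the limit satisfies
$$|y(\sigma)-\sigma x_0^*|\le g(Y_1(a^*))=c-a_0^*.$$
So on this closed disc $y$ can meet $[c,\infty)$ only at $\sigma=d_p$, with $y(d_p)=c$. If it does not meet it, the functions $y_0$ eventually keep a fixed distance from $[c,\infty)$, and 2 and 3 hold.

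If it does, then $\operatorname{Re}y$ attains its maximum over the closed disc at $d_p$. It is not constant, since $|y(0)|\le1$. Hopf's boundary lemma gives $y'(d_p)>0$.

On a small fixed disc about $d_p$ we therefore eventually have $\operatorname{Re}y_0'\ge1/C$, so $y_0$ is injective there. Since $y_0(\bar\sigma)=\overline{y_0(\sigma)}$, it is real there only for real $\sigma$. It has a real root $y_0(s)=c$, and $|c-y_0|\ge|\sigma-s|/C$. In the rest of $|\sigma|\le\sigma_1$ it keeps a fixed distance from $[c,\infty)$. As $\beta<1$, statements 2 and 3 again hold, which is a contradiction. ∎

Thus $\Theta_n$ is holomorphic in $|\sigma|\le\sigma_1$ apart from one real cut, with an integrable singularity at its tip. For real $\sigma$ and $y$ slightly above $c$, the discontinuity is given by
$$J:=\operatorname{Im}(L\tilde\rho)(y+i0)=J_0\big(1+O((y-c)^{2/r})+o(1)\big),\qquad J_0=2w_0\rho(0)\sin(\pi\beta)\,(y-c)^{-\beta}.$$
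For small $\eta$ and $\epsilon$ we have $J\asymp(y-c)^{-\beta}$ on the cut.

Expand the Cauchy contour for $[\sigma^k]\Theta_n$ until it runs along the cut and the circle $|\sigma|=\sigma_1$. The circle contributes at most $e^{o(k)}U\sigma_1^{-k}$. For $\epsilon$ small compared with $\eta$, (5) gives $1/\Phi\le(1+\eta/2)d_p$ on $\mathcal G$. The circle is therefore negligible by Lemma 2. We conclude that, up to a negligible error, $E_k$ equals
$$Q_k=\frac2\pi\,E\Big[\int d\mu\int_0^{\sigma_1}\mathbf 1_{\{y_0>c\}}\,\tilde\lambda^{-n-1}\,W\,J\,\frac{d\sigma}{\sigma^{k+1}};\ \mathbf X\in\mathcal G,\ X_0>0\Big], \tag{11}$$
where $J$ is evaluated at $y=y_0(\sigma)$. Every factor in this integral is positive.

## IV. Higher order noise corrections

In each case below we find $Q_k=(A+o(1))^k$. It then follows that $E_k\sim Q_k$ and that $e_k>0$.

### A. Tails with $p\le1$

Here $d_p=d$ and $x^*=(1,0,0,\dots)$. Write $y_0=\sigma x_0+v(\sigma)$ and $h(\sigma)=(v(\sigma)-z)/\sigma$. Since $v(0)=z$, the function $h$ is the average of $v'$ over $[0,\sigma]$. On the cut we use $y=y_0(\sigma)$ as the integration variable. Then
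$$\sigma^{-1}=\frac{x_0+h}{y-z},\qquad dy=(x_0+v')\,d\sigma .$$

Let $P^*$ be the probability law obtained by weighting $P\times\mu\times dy$ with
$$X_0^k\,(y-z)^{-k-1}(y-c)^{-\beta},\qquad X_0>0,\ y>c.$$
Under $P^*$, the kicks $X_1,\dots,X_n$ keep their law and are independent of $(X_0,z,y)$. Moreover $(X_0,z,y)\to(1,1,c)$ in probability.

The normalization of $P^*$ follows from
$$\int_c^\infty(y-z)^{-k-1}(y-c)^{-\beta}dy=\frac{\Gamma(1-\beta)\Gamma(k+\beta)}{k!}\,(c-z)^{-k-\beta}.$$
With the reflection formula for $\Gamma$, equation (11) becomes
$$Q_k=k^{-k/p}m_ku_k\,E^*G,\qquad G=\mathbf 1_{\{\mathbf X\in\mathcal G,\ y<y_0(\sigma_1)\}}\frac{(1+h/X_0)^{k+1}}{1+v'/X_0}\,\tilde\lambda^{-n-1}\,W\,\frac J{J_0}. \tag{12}$$

*Uniform integrability.* We have $v'=\sum_{i\ge1}D_ix_i$, where $D_i=\prod_{l=1}^is_{l-1}\psi'(y_l)$. The cut is nonempty only if $z\ge1-C(\eta+\epsilon)$, and then $y_1=-1+O(\eta+\epsilon)$. Also $|y_i|\le1+C\epsilon$ for all $i\geq 1$.

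The maps $y\mapsto\pm\psi(y)+\sigma x_l$ contract the hyperbolic metric by $\kappa_1=(g(c)+\sigma_1\epsilon)/c<1$. Hence
$$|D_i|\le|\psi'(y_1)|\,\kappa_1^{i-1}\,\frac{c^2-y_1^2}{c^2-y_i^2}\le\tfrac12\kappa_1^{i-1}, \tag{13}$$
because $|\psi'(-1)|=1/\Lambda<1/2$. For $|X_i|\le1$ and $p\le1$ we have $k|X_i|\le|\xi_i|^p$. On the support of $G$, therefore,
$$(1+h/X_0)^{k+1}\le\exp\Big(\tfrac23\sum_{i\ge1}\kappa_1^{i-1}|\xi_i|^p\Big).$$
The right side is bounded in $L^{4/3}$, since $8/9<1/p$.

By (9), every moment of $W$ on this set is at most $(1+Ck^{-1/p})^n=O(1)$. The other factors of $G$ are bounded. By Hölder's inequality $G$ is bounded in $L^{5/4}$, so it suffices to find its limit in probability.

*The limit.* The indicator tends to $1$, because $\max_{i\geq 1}|X_i|\to0$ and $y_0(\sigma_1)\to c+\eta d$. Also $v'\to0$, $J/J_0\to1$ and $\tilde\lambda^{-n-1}=\exp(O(nk^{-2/p}))\to1$.

Expand the recursion for $y_i$ to first order and bound the remainder with (9). This gives, uniformly in $\sigma$,
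$$\log W=\sigma\sum_{i\ge1}\delta_i(z)X_i+O\Big(\sum_{i\ge1}X_i^2\Big),$$
with bounded coefficients $\delta_i(z)$. The variance of the first sum and the mean of the second are $O(nk^{-2/p})\to0$. Hence $W\to1$.

Finally, $z\to1$ implies $D_i\to-\Lambda^{-i}$ for each fixed $i$, uniformly in $\sigma$. With (13) this yields
$$(k+1)\log(1+h/X_0)+k^{1-1/p}\sum_{i\ge1}\Lambda^{-i}\xi_i\to0$$
in probability. So $E^*G\to1$ for $p<1$, and $E^*G\to\prod_{i\ge1}E\exp(\Lambda^{-i}\xi)$ for $p=1$. The product exceeds $1$ by Jensen's inequality. By (4) and (12), $Q_k=(A+o(1))^k$. This proves (a) and (b).

### B. Tails with $p>1$

Now all entries of $x^*$ are positive. Choose $N$ so large that $x_i^*\le\epsilon/2$ for $i>N$. We need two estimates.

First, fix $\sigma\in[0,\sigma_1]$, the signs $s_0,\dots,s_{N-1}$, and kicks $x_1,\dots,x_N$ allowed by $\mathcal G$. Let $\Omega'$ be the cylinder determined by these signs. Then
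$$C^{-N}\le E\Big[\int_{\Omega'}\tilde\lambda^{-n-1}W\,d\mu;\ |X_i|\le\epsilon\text{ for }i>N\Big]\le C^N. \tag{14}$$
Indeed, the expectation equals $\tilde\lambda^{-n-1}\mu(\tilde L_\sigma^{\,n-N}F)$, where $F=\prod_{i=1}^Nw(y_i)$ lies between $C^{-N}$ and $C^N$. The operator is positive for real $\sigma$, and $\mu(\tilde L_\sigma^{\,n-N}1)\asymp\tilde\lambda^{n-N}$ by the spectral gap.

Second, call a configuration *aligned* if $s_0=+1$, $s_1=\dots=s_{N-1}=-1$, $x_0>0$ and $x_1,\dots,x_N\le0$. Then $-y_i=\sigma|x_i|+g(-y_{i+1})$ for $1\le i<N$. On $[0,\infty)$ the map $g$ contracts by $\kappa_0=g'(0)\in(1/\Lambda,1)$. Therefore
$$y_0=Y(\sigma|x_0|,\dots,\sigma|x_N|,0,\dots)+O(\kappa_0^N). \tag{15}$$

For a small $\delta>0$, restrict (11) to aligned configurations with
$$x_i^*<|X_i|<x_i^*+\delta\quad(0\le i\le N),\qquad(1+\delta)d_p\le\sigma\le(1+2\delta)d_p .$$
For large fixed $N$, (15) gives $y_0\ge c+\delta a_0^*-O(\kappa_0^N)>c$. The conditions on $X_0,\dots,X_N$ have probability at least $e^{-k/p-o(k)}$, since $\|x^*\|_p=1$. With (14) we obtain
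$$Q_k\ge\big(A/(1+2\delta)\big)^ke^{-o(k)}.$$
As $\delta$ is arbitrary, this and Lemma 3 give $Q_k=(A+o(1))^k$. Since $(k^{-k/p}m_k)^{1/k}\to e^{-1/p}$, statement (c) follows.

### C. Densities proportional to $\exp(-|t|^p/p)$

Take $N=\lceil\log k/|\log\kappa_0|\rceil$. Then $C^N=k^{O(1)}$ and $\Lambda^{-N}\le\kappa_0^N\le1/k$. Put $t_i=k^{1/p}x_i^*$. By (6),
$$t_i\asymp k^{1/p}\Lambda^{-i/(p-1)},\qquad\sum_{i\le N}t_i^p=k+O(1).$$
We show that
$$Q_k=k^{O(1)}A^k\prod_{i=1}^N(1+t_i)^{1-p/2}. \tag{16}$$

*Upper bound.* On the cut, concavity of $Y$ gives
$$c<Y(\sigma|x|)\le c+\sum_i\omega_i(\sigma|x_i|-a_i^*).$$
By (6) this means $\sigma\ell>d_p$, where $\ell=\sum_i(x_i^*)^{p-1}|x_i|$. In particular $\sigma$ is bounded below. The terms with $i>N$ contribute $O(1/k)$ to $\ell$, so
$$\sigma^{-k}\le d_p^{-k}e^{k(\ell-1)}\le Cd_p^{-k}e^{-k}\exp\Big(\sum_{i\le N}t_i^{p-1}|\xi_i|\Big).$$

At fixed $\sigma$, integrate first over $x_0$, on which $W$ does not depend. The singularity $(y_0-c)^{-\beta}$ is integrable in $x_0$. The density of $X_0$ times $\exp(t_0^{p-1}\xi_0)$ is at most $Ck^{1/p}\exp((1-1/p)t_0^p)$.

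Next apply (14) to each of the $2^N$ cylinders. For $\xi_1,\dots,\xi_N$ use the Laplace estimate
$$E\exp(t^{p-1}|\xi|)\asymp(1+t)^{1-p/2}\exp\big((1-1/p)t^p\big),\qquad t\ge0 .$$
The exponents add up to $-k+(1-1/p)k+O(1)=-k/p+O(1)$. This is the upper bound in (16).

*Lower bound.* Restrict to aligned configurations with $d_p\le\sigma\le d_p+1/k$ and
$$|\xi_i|=t_i+\tau_i,\qquad0\le\tau_i\le(1+t_i)^{1-p/2}\qquad(1\le i\le N).$$
On these intervals the density of $\xi_i$ is at least $C^{-1}\exp(-t_i^p/p-t_i^{p-1}\tau_i)$.

Put $\Delta_i=k^{-1/p}\tau_i$. These tend to zero uniformly, so the kicks are allowed by $\mathcal G$. From $\Lambda^{-i}\asymp k^{1/p-1}t_i^{p-1}$ we get
$$\sum_i\omega_i\Delta_i\le\frac Ck\sum_{i\le N}(1+t_i)^{p/2}=O(k^{-1/2}),\qquad\sum_ii\Lambda^{-i}\Delta_i^2\le\frac Ck\sum_{i\le N}i\,(k^{-1/p}+x_i^*)=O(1/k).$$
The second order remainder in the Taylor expansion of $Y$ at $a^*$ is bounded by
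$$C\sum_{i\ge1}\Lambda^{-i}\Big(\sum_{j\ge i}\Lambda^{i-j}\Delta_j\Big)^2\le C\sum_jj\Lambda^{-j}\Delta_j^2=O(1/k).$$
By (15), the equation $y_0=c$ is therefore solved by $x_0=x_0^*-\sum_i\omega_i\Delta_i+O(1/k)$.

Restrict $x_0$ to the interval of length $1/k$ to the right of this root. There $J\ge1/C$, and (6) gives
$$kx_0^p/p=t_0^p/p-\sum_{i=1}^Nt_i^{p-1}\tau_i+O(1).$$
The terms linear in $\tau_i$ thus cancel in the joint density. Integrate over $x_0$, apply (14), and then integrate over the $\tau_i$ and $\sigma$. This gives the lower bound in (16).

*Evaluation.* The numbers $\log t_i$ decrease from $p^{-1}\log k$ in steps of $\log\Lambda/(p-1)$, up to a bounded error. They reach zero before $i=N$. Hence
$$\sum_{i=1}^N\log(1+t_i)=\frac{p-1}{2p^2\log\Lambda}\log^2k+O(\log k).$$
By Stirling's formula, $k^{-k/p}m_k=k^{O(1)}e^{-k/p}$. Inserting both in (16) proves (d). ∎

### D. The quartic map

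For $c=3/2$ and $r=4$ we have $d=1/2$ and $\Lambda=10$. With Laplace noise, $m_k=k!$ and (b) reads
$$e_k\sim k!\,u_k\prod_{i\ge1}(1-10^{-2i})^{-1}.$$

For Gaussian noise, Lemma 1 and the trial sequence $(3/2-1.02^{1/4},\,1/20,\,0,\dots)$ give $0.49749<d_2<0.49756$. In the coordinates of [4], statement (d) says that $e_{2j}=j!\,(8/d_2^2)^j\,j^{O(1)}$. The value $32.3185$ that Dettmann [6] reports for this constant corresponds to $d_2=0.49753$, which lies in that interval.

## V. Summary and Conclusion

We have determined the late terms of the noise expansion of the escape rate for the repellers (1) and for every tail exponent $0<p<\infty$. The corrections $e_k$ are eventually positive, and the series diverges.

The first trace involves a single kick, so it depends on the noise only through $m_k$ [4]. The escape rate inherits this property exactly when $p<1$, where one kick returns the critical value to the repeller. At $p=1$ the later kicks contribute a constant factor that depends on the whole distribution. For $p>1$ they share the displacement, and $e_k/m_k$ is larger by the exponential factor $(d/d_p)^{k+o(k)}$.

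For the densities $\exp(-|t|^p/p)$ with $p>1$, a form of the type fitted in [6,7], with $\Gamma(k/p)$ as the factorial and a power law prefactor, can hold only at $p=2$. For every other such $p$ it is ruled out by the $\log^2k$ term.

For $p>1$ the prefactor has been found only for these densities, and only up to a power of $k$. Bounded noise, and tails heavier than every stretched exponential, are not covered.

## References

[1] P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, J. Stat. Phys. **93**, 981 (1998).

[2] P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, Nonlinearity **12**, 939 (1999).

[3] P. Cvitanović, N. Søndergaard, G. Palla, G. Vattay and C. P. Dettmann, Phys. Rev. E **60**, 3936 (1999).

[4] N. Søndergaard, G. Palla, G. Vattay and A. Voros, J. Stat. Phys. **101**, 385 (2000); chao-dyn/9911016.

[5] G. Palla, G. Vattay and A. Voros, nlin/0010004; G. Palla, G. Vattay, A. Voros, N. Søndergaard and C. P. Dettmann, Found. Phys. **31**, 641 (2001).

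[6] C. P. Dettmann, Physica D **187**, 214 (2004); nlin/0210067.

[7] C. P. Dettmann and T. B. Howard, Physica D **238**, 2404 (2009); arXiv:0805.4570.

[8] C. M. Bender and T. T. Wu, Phys. Rev. D **7**, 1620 (1973).

[9] H. Rootzén, Ann. Probab. **14**, 612 (1986); **15**, 728 (1987).

[10] D. Ruelle, Invent. Math. **34**, 231 (1976); V. Baladi, *Positive Transfer Operators and Decay of Correlations* (World Scientific, Singapore, 2000).

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chapter VII.
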